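\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[The number of eigenvalues and the parity of the dimension]{On the number of eigenvalues of complex Schr\"odinger operators and the parity of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many eigenvalues the operator $-h^2\Delta+V$ can have in the unit disc when $V$ is a complex potential supported in the unit ball of $\R^d$ with $\re V\geq -1$. The maximal number is of order $h^{-d}$, as in Weyl's law, if $d$ is odd, and of order $h^{-(2d-1)}$ if $d$ is even. The excess comes from the threshold: in even dimensions an arbitrarily small complex perturbation can split a zero eigenvalue of multiplicity $M$ into about $M^{2-1/d}$ eigenvalues.
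\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V$ be a bounded, compactly supported, complex-valued function on $\R^d$, $d\geq 2$, and let $h>0$. The spectrum of
\begin{equation}\label{eq:op}
-h^2\Delta+V(x)
\end{equation}
in $\C\setminus[0,\infty)$ is discrete, and our subject is the number of its points. Only eigenvalues off $[0,\infty)$ will be counted. They are counted with algebraic multiplicity unless we call them distinct.

If $V$ is real, $V\geq-1$ and $V$ is supported in the unit ball, the number of eigenvalues is $O(h^{-d})$, the order given by Weyl's law. For complex $V$ most of what is known concerns single eigenvalues \cite{AAD,Fr,BC} or sums of their powers \cite{FLLS,DHK,FrSa,Fr3}. That the number is finite for rapidly decaying potentials goes back to Naimark \cite{Na} and Pavlov \cite{Pa}, whose arguments give no estimate. Estimates that are uniform in $V$ were found by Stepin \cite{St} in three dimensions and by Frank, Laptev and Safronov \cite{FLS} in all odd dimensions $d\geq3$ and on the half-line; see \cite{BFV} for Jacobi matrices. In odd dimensions the methods developed for counting resonances \cite{Zw,SZ} show, moreover, that the number of eigenvalues in a fixed disc is at most of Weyl order. Cuenin \cite{Cu} made explicit how this bound depends on a complex potential.

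These estimates leave out even dimensions, where the free resolvent has a logarithmic branch point at zero energy. It is tempting to regard this as a defect of the method. Away from zero the parity plays no role, and Vodev's bounds \cite{Vo1,Vo2} on the number of resonances of a fixed operator grow at the same rate as in odd dimensions. We show that the parity changes the answer, and we find the answer.

Let $N_d(h)$ be the supremum of the number of eigenvalues $\lambda$ of \eqref{eq:op} with $|\lambda|\leq 1$, taken over all bounded $V$ with
$$
\supp V\subset\{|x|\leq 1\}\,,\qquad \re V\geq -1 \,.
$$
As in the selfadjoint case, no upper bound on $V$ is imposed. We also write $S_\delta=\{z\in\C:\ 0<|z|<\delta,\ |\arg z|<\delta\}$, so that $-S_\delta$ is a small sector around the negative half-line.

\begin{theorem}\label{main1}
Let $d\geq 2$. There are constants $c_d,C_d>0$ such that, for all sufficiently small $h$,
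\begin{align*}
c_d\,h^{-d}&\leq N_d(h)\leq C_d\,h^{-d} &&\text{if $d$ is odd}\,,\\
c_d\,h^{-(2d-1)}&\leq N_d(h)\leq C_d\,h^{-(2d-1)} &&\text{if $d$ is even}\,.
\end{align*}
For even $d$ and any $\delta>0$, the lower bound remains true if only distinct eigenvalues in $-S_\delta$ are counted.
\end{theorem}

The statement for odd $d$ is essentially contained in the works just quoted, and we include it for comparison. For even $d$ both inequalities are, to our knowledge, new. The proof also shows that only $O(h^{-d}\ln(e/\delta))$ eigenvalues satisfy $\delta\leq|\lambda|\leq 1$. Thus the excess is created at the threshold. The next theorem describes how.

\begin{theorem}\label{main2}
Let $d$ be even. Let $V_0$ be a bounded potential with compact support in an open ball $\Omega$ centered at the origin, and let $M=\dim\ker(-\Delta+V_0)$.
\begin{enumerate}
\item For any $\delta>0$ and $k\in\N$ there is a $W\in C_c^\infty(\Omega)$ with $\|W\|_{C^k}<\delta$ such that $-\Delta+V_0+W$ has at least $c_d\,M^{2-1/d}$ distinct eigenvalues in $-S_\delta$.
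\item If $V_0$ is real, there is a $\delta>0$ such that, for any complex $W$ supported in $\Omega$ with $\|W\|_\infty<\delta$, the operator $-\Delta+V_0+W$ has at most $C_d\,(1+M)^{2-1/d}$ eigenvalues with $|\lambda|<\delta$.
\end{enumerate}
The constants $c_d,C_d>0$ depend only on $d$.
\end{theorem}

In odd dimensions the number in (2) is at most $2M+1$, by Hurwitz's theorem and the low energy expansions in \cite{JK,Je}. In the threshold problems studied in \cite{KS,Ga,Wa,BZZ}, too, the number of emerging eigenvalues is at most a fixed multiple of the multiplicity of the threshold.

The potentials that give the lower bound in Theorem \ref{main1} have a large supremum norm. For $d\geq 4$ the failure of the Weyl bound does not depend on this. It is already caused by exponentially small perturbations of one smooth real potential.

\begin{theorem}\label{main3}
Let $d\geq 4$ be even. There are a real radial function $V_*\in C_c^\infty(\R^d)$, a ball $\Omega$ and a constant $c>0$ with the following property. Let $k\in\N$, and let $h=1/(2n+d)$ with $n\in\N$ sufficiently large. Then for any $\delta>0$ there is a $W\in C_c^\infty(\Omega)$ with $\|W\|_{C^k}\leq e^{-1/h}$ such that $-h^2\Delta+V_*+W$ has at least
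$$
c\,h^{-(2d-3+1/d)}
$$
distinct eigenvalues in $-S_\delta$.
\end{theorem}

Since $2d-3+1/d>d$, the bound of Weyl order in \cite{Cu} is false in these dimensions.

As in \cite{FLS}, we identify the eigenvalues with zeroes of a determinant. In even dimensions the determinant is a series in the monomials $z^j(\ln z)^n$, where $-z$ is the energy. Each factor $\ln z$ uses up one spherical harmonic, and this forces $n\lesssim j^{1-1/d}$. If the determinant vanishes to order $J$, then about $J^{2-1/d}$ monomials precede its leading term. We show that the number of zeroes that can emerge is of this order. The upper bound combines singular value estimates in the manner of \cite{Zw,SZ} with a central index argument, as in the Wiman--Valiron theory; for finite exponential sums compare \cite{Ti}. The lower bound is modelled on Bautin's way of producing small limit cycles \cite{Ba}; see \cite{Ro} for series with logarithms. It requires that a large part of the coefficients can be moved by changing the potential. First order perturbation theory does not give this in general, and the main technical point is that second order perturbation theory always does. Finally, Theorem \ref{main1} needs a potential with about $h^{-d}$ zero modes. We build it from weakly coupled wells, an idea that goes back to Colin de Verdi\`ere \cite{CdV}.

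We do not determine the optimal exponent under the additional constraint $|V|\leq 1$. For even $d\geq 4$ our results place it between $2d-3+1/d$ and $2d-1$. For $d=2$ we do not know whether such potentials can violate the Weyl bound.


\section{Zeroes of analytic functions}

In this section we fix $0<\theta<1$ and $a\geq 1$ and study series
\begin{equation}\label{eq:series}
F(z,t)=\sum_{j\geq 0}z^jP_j(t)=\sum_{j,n\geq 0}c_{j,n}z^jt^n\,,\qquad \deg P_j\leq a(1+j)^\theta \,.
\end{equation}
If $F$ is analytic and bounded in a bidisc $\{|z|,|t|<\rho\}$, then by Cauchy's estimates the series converges for $|z|<\rho$ and all $t\in\C$. We arrange its terms by increasing $j$ and, for equal $j$, by decreasing $n$. If all terms preceding $(j,n)$ vanish, then
\begin{equation}\label{eq:leading}
F(z,\ln z)=z^j(\ln z)^n\left(c_{j,n}+o(1)\right)\qquad\text{as}\ z\to 0+\,,
\end{equation}
uniformly over families with a common bound. The smallest $j$ with $P_j\neq 0$ will be called the \emph{order} of $F$.

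\begin{proposition}\label{upper}
Let $F$ be of the form \eqref{eq:series} with $|F|\leq 1$ for $|z|,|t|<1$, and put $f(w)=F(e^w,w)$. Assume that $|f(-2)|\geq e^{-J}$ with $J\geq 1$. Then $f$ has at most $CJ^{1+\theta}$ zeroes in the half-strip
$$
\Pi=\{\re w\leq -2,\ |\im w|\leq\pi\}\,,
$$
and for any $T\geq 2$ at most $CJT$ of them satisfy $\re w\geq -T$. Here $C$ depends only on $a$ and $\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Since $|c_{j,n}|\leq 1$, we have $|P_j(w)|\leq(1+|w|)^{a(1+j)^\theta}$. By Young's inequality,
\begin{equation}\label{eq:terms}
|e^{jw}P_j(w)|\leq\exp\left(j(\re w+1/2)+C|w|^{1/2}\right)\qquad\text{if}\ \re w\leq -1\,.
\end{equation}
Thus $f(w)\exp(-C'(-w)^{1/2})$ is bounded by one in $\{\re w<-1\}$ for a suitable $C'$. Jensen's inequality in this half-plane, with base point $-2$, shows that the zeroes satisfy $\sum_k\ln|w_k/(w_k+2)|\leq CJ$. For $w_k\in\Pi$ the summand is at least $c/|w_k|$, and this proves the second assertion.

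It also follows from \eqref{eq:terms} at $w=-2$ that there are integers $j_0\leq J_1$ with $J\leq J_1\leq CJ$ and $|P_{j_0}(-2)|\geq e^{-J_1}$.

\emph{Step 2.} Let $m=\lceil a(1+12J_1)^\theta\rceil$ and $R=10m$. For $x\in\R$ and a polynomial $P$ of degree at most $m$ we put $\|P\|_x=\max_{|w-x|\leq R}|P(w)|$. Bernstein's inequalities for the disc read
\begin{equation}\label{eq:bernstein}
\|P'\|_x\leq\tfrac1{10}\|P\|_x\,,\qquad |P(w)|\leq\left(|w-x|/R\right)^m\|P\|_x\quad\text{if}\ |w-x|\geq R\,.
\end{equation}
By the second one, $\ln\|P\|_x$ is Lipschitz in $x$ with constant $1/10$. For $j\leq 12J_1$ with $P_j\neq0$ let
$$
u_j(x)=jx+\ln\|P_j\|_x\,,
$$
and let $j(x)$ be the largest index that maximizes $u_j(x)$. If $i>j$, then $u_i-u_j$ increases at a rate of at least $\frac45(i-j)$. Hence $j(x)$ is non-decreasing.

Let $L\geq 30$ be an integer, to be fixed below as an absolute constant. Let $x\leq -T_0$, where $T_0=C_1R$ and $C_1\geq L+96$ is sufficiently large in terms of $a$. We abbreviate
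$$
j=j(x)\,,\qquad P=P_j\,,\qquad j_\pm=j(x\pm LR)\,,\qquad \mu=\mu(x)=j_+-j_-\,.
$$
In the disc $D=\{|w-x|\leq 8R\}$ we decompose
$$
g(w):=e^{-jw}f(w)=P(w)+\rho_1(w)+\rho_2(w)\,,
$$
where $\rho_1$ contains the terms with index $i\leq 12J_1$, $i\neq j$, and $\rho_2$ those with $i>12J_1$.

In $D$ we have $\re w\leq-|x|/2$ and $|w|\leq 2|x|$. Therefore $|e^{iw}P_i(w)|\leq e^{-i|x|/4}$ for every integer $i\geq1$, and the sum over $i>12J_1$ is at most $e^{-3J_1|x|}$. On the other hand, $u_j(x)\geq u_{j_0}(x)\geq -J_1|x|-J_1-|x|/10\geq -2J_1|x|$, so $|e^{jw}|\,\|P\|_x\geq e^{-2J_1|x|-96J_1R}$. It follows that
\begin{equation}\label{eq:rho2}
|\rho_2|\leq e^{-LR}\|P\|_x\qquad\text{in}\ D\,.
\end{equation}
By \eqref{eq:bernstein}, the term of $\rho_1$ with index $i$ is bounded in $D$ by
$$
\|P\|_x\exp\left(u_i(x)-u_j(x)+8R|i-j|+R\right).
$$
We always have $u_i(x)\leq u_j(x)$. If $i>j_+$, then $u_i\leq u_{j_+}$ at $x+LR$, and so $u_i(x)-u_j(x)\leq u_i(x)-u_{j_+}(x)\leq-\frac45(i-j_+)LR$. The case $i<j_-$ is symmetric. Summing over $i$ we get
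\begin{equation}\label{eq:rho1}
|\rho_1|\leq e^{8R\mu}\left(\mu\, e^R+4e^{-LR/2}\right)\|P\|_x\qquad\text{in}\ D\,.
\end{equation}

\emph{Step 3.} We count the zeroes of $f$ in $\{|w-x|<2R\}$. Suppose first that $\mu=0$. If $b_k$ are the distances from $x$ to the roots of $P$, then $|P(w)|\geq\|P\|_x\prod_k|r-b_k|/(R+b_k)$ on $|w-x|=r$. The mean of $\ln(|r-b|/(R+b))$ over $r\in[2R,3R]$ is bounded below by an absolute constant $-C_0$, uniformly in $b\geq0$. Hence $|P|\geq e^{-C_0m}\|P\|_x$ on one of these circles. We fix $L$ with $5L>C_0+\ln 5$. Then \eqref{eq:rho2}, \eqref{eq:rho1} and Rouch\'e's theorem show that the number in question is at most the number of roots of $P_{j(x)}$ in $\{|w-x|\leq 3R\}$.

Suppose now that $\mu\geq 1$. Then $|g|\leq e^{CR\mu}\|P\|_x$ in $D$. For a lower bound we use the average
$$
(\mathcal Mg)(w)=\frac1{2\pi}\int_{-\pi}^\pi g(w+\sqrt{-1}\,y)\,dy=\frac{\sin\pi\partial_w}{\pi\partial_w}\,g(w)\,.
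$$
If $k$ is a non-zero integer, $\mathcal M$ maps $e^{kw}Q(w)$ to a function of the same form with a polynomial of lower degree. So $\mathcal M^{m+1}\rho_1=0$. By \eqref{eq:bernstein}, $\|\mathcal MQ\|_x\geq\frac12\|Q\|_x$ if $\deg Q\leq m$. Since $\pi(m+1)\leq R$, we conclude that
$$
2^{-m-1}\|P\|_x\leq\|\mathcal M^{m+1}P\|_x\leq\max_{|w-x|\leq 2R}|P+\rho_1|\,.
$$
By \eqref{eq:rho2} there is a $w_1$ with $|w_1-x|\leq 2R$ and $|g(w_1)|\geq 2^{-m-2}\|P\|_x$. Jensen's inequality in $\{|w-w_1|\leq 6R\}\subset D$ bounds the number in question by $CR\mu$.

The discs $\{|w-x|<2R\}$ with $x=-T_0-kR$, $k=0,1,\ldots$, cover $\Pi\cap\{\re w\leq-T_0\}$. Over these $x$ we have $\sum\mu(x)\leq 24LJ_1$, and each root of each $P_j$, $j\leq12J_1$, is counted at most seven times. So this part of $\Pi$ contains at most $CmJ$ zeroes. By Step 1 so does the rest, and $m\leq CJ^\theta$.
\end{proof}

The second proposition goes in the opposite direction.

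\begin{proposition}\label{lower}
Let $\mathcal U\subset\C^s$ be open. Let $F_X(z,t)$, $X\in\mathcal U$, be of the form \eqref{eq:series}, analytic and bounded in $\mathcal U\times\{|z|,|t|<\rho\}$. Assume that the coefficients $c_{j,n}$ with $j<J$ are polynomials in $X$, that their common zero set $Z\subset\C^s$ has codimension at least $k$, and that $Z\cap\mathcal U\neq\emptyset$. Then for any sufficiently small $\delta>0$ there is an $X\in\mathcal U$ such that $F_X(z,\ln z)$ has at least $k$ distinct zeroes in $S_\delta$.
\end{proposition}

\begin{proof}
We may assume that none of the functions $F_X(z,\ln z)$ vanishes identically. Fix $X_0\in Z\cap\mathcal U$. We construct irreducible algebraic varieties $\C^s=Y_0\supset Y_1\supset\dots\supset Y_k\ni X_0$, where $Y_i$ has codimension $i$. If $i<k$, then $Y_i\not\subset Z$, and we let $c^{(i)}$ be the first coefficient that does not vanish identically on $Y_i$. It is one of the $c_{j,n}$ with $j<J$, so it vanishes at $X_0$. For $Y_{i+1}$ we take an irreducible component of $Y_i\cap\{c^{(i)}=0\}$ through $X_0$.

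We show by descending induction that there is an $X_i\in Y_i\cap\mathcal U$ with at least $k-i$ distinct zeroes in $S_\delta$. This is trivial for $i=k$. Given $X_{i+1}$, choose an analytic arc $\gamma$ in $Y_i\cap\mathcal U$ with $\gamma(0)=X_{i+1}$ and $c^{(i)}\circ\gamma\not\equiv0$. Note that $c^{(i)}(\gamma(0))=0$. Choose $\epsilon>0$ so small that $c^{(i)}(\gamma(\zeta))\neq0$ for $|\zeta|=\epsilon$ and that, by Hurwitz's theorem, the $k-i-1$ zeroes persist in disjoint closed discs in $S_\delta$ for $|\zeta|\leq\epsilon$. Fix a very small $z>0$ outside these discs. By \eqref{eq:leading} and Rouch\'e's theorem in the variable $\zeta$, we have $F_{\gamma(\zeta)}(z,\ln z)=0$ for some $|\zeta|<\epsilon$. We take $X_i=\gamma(\zeta)$.
\end{proof}


\section{Traces and determinants}

We write $R_0(z)=(-\Delta+z)^{-1}$ for $z\in\C\setminus(-\infty,0]$, so the spectral parameter is $-z$. Let $\Omega$ be a ball centered at the origin that contains $\supp V$. Convolution operators and their compressions to $L^2(\Omega)$ are denoted by the same letter, and $K^T$ is the transpose of $K$ with respect to the pairing $\int uv$. For $K$ in the Schatten class $\mathfrak S_{d+1}$ we put
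$$
\Det K=\det\left(1-(-K)^{d+1}\right)=\prod_{\zeta^{d+1}=1}\det{}_{d+1}(1+\zeta K)\,,
$$
where $\det_{d+1}$ is the regularized determinant \cite[Ch.~9]{Si}.

\begin{lemma}\label{mult}
Suppose that $1+VR_0(z)=(1+L(z))(1+K(z))$ on an open subset of $\C\setminus(-\infty,0]$, where $K$ and $L$ are analytic with values in $\mathfrak S_{d+1}$ and $1+L(z)$ is invertible. Then the algebraic multiplicity of $-z$ as an eigenvalue of $-\Delta+V$ is at most the order of vanishing of $\Det K$ at $z$. If $K$ is analytic with values in $\mathfrak S_1$, it equals the order of vanishing of $\det(1+K)$.
\end{lemma}

\begin{proof}
The multiplicity is the order of vanishing of $\det_{d+1}(1+VR_0)$; see \cite[Lemma 3.2]{FLS}, which rests on \cite{LS,Fr3}. By the product formula \cite[Theorem 1.1]{Br}, this function differs from $\det_{d+1}(1+K)$ by an analytic factor without zeroes. So does $\det(1+K)$ in the trace class case.
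\end{proof}

For the rest of this section $d$ is even and $\nu=d/2-1$. We put
$$
\mathsf F_b(s)=\sum_{j\geq0}\frac{s^j}{j!\,(b)_j}\,,\qquad (b)_j=b(b+1)\cdots(b+j-1)\,.
$$
The kernel of $R_0(\kappa^2)$ is $(2\pi)^{-d/2}(\kappa/|x|)^\nu K_\nu(\kappa|x|)$, evaluated at $x-y$. The series for the Bessel function $K_\nu$ \cite[(10.31.1)]{DLMF} gives
$$
R_0(z)=A(z)+(\ln z)\,B(z)\,,
$$
where $A(z)$ and $B(z)$ have the convolution kernels
\begin{align}
B(z,x)&=b_d\,z^\nu\int_{\Sph^{d-1}}e^{\kappa x\cdot\omega}\,d\omega=b_d\,|\Sph^{d-1}|\,z^\nu\,\mathsf F_{\nu+1}(z|x|^2/4)\,,\qquad\kappa^2=z\,,\label{eq:B}\\
A(z,x)&=a_d\,|x|^{-2\nu}\sum_{0\leq j<\nu}\frac{(z|x|^2/4)^j}{j!\,(1-\nu)_j}+2B(z,x)\ln|x|+z^\nu E(z|x|^2)\,.\label{eq:A}
\end{align}
Here $a_d,b_d\neq0$ and $E$ is entire. We have $(-\Delta+z)A(z)f=f$ in $\Omega$. By elliptic regularity, $A(z)$ is an entire function with values in $\mathfrak S_{d+1}$.

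In any dimension, let $\mathcal E(\kappa):L^2(\Sph^{d-1})\to L^2(\Omega)$ have the kernel $e^{\kappa x\cdot\omega}$. Then $B(z)=b_dz^\nu\mathcal E(\kappa)\mathcal E(-\kappa)^T$. Let $Y_1,Y_2,\ldots$ be a real orthonormal basis of spherical harmonics with degrees $\ell_1\leq\ell_2\leq\dots$. Inserting it between the two Hilbert--Schmidt factors we get
\begin{equation}\label{eq:channels}
B(z)=\sum_{\alpha\geq1}z^{e_\alpha}\,\phi_\alpha(z)\phi_\alpha(z)^T\,,\qquad e_\alpha=\nu+\ell_\alpha\,,
\end{equation}
with locally uniform convergence in trace norm. Here $\phi_\alpha(z,x)$ is a non-zero constant times $|x|^{\ell_\alpha}Y_\alpha(x/|x|)\,\mathsf F_{\ell_\alpha+\nu+1}(z|x|^2/4)$. Thus $(-\Delta+z)\phi_\alpha(z)=0$, and the $\phi_\alpha(0)$ are linearly independent harmonic polynomials. The number of harmonics of degree at most $\ell$ is comparable to $(1+\ell)^{d-1}$, and therefore
\begin{equation}\label{eq:sigma}
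\sigma_n:=e_1+\dots+e_n\qquad\text{satisfies}\qquad c\,n^{d/(d-1)}-C\leq\sigma_n\leq C\,n^{d/(d-1)}\,.
\end{equation}

\begin{lemma}\label{degree}
Let $K(z,t)=K_0(z)+tK_1(z)B(z)$, where $K_0$ and $K_1$ are analytic near $z=0$ with values in $\mathfrak S_{d+1}$ and in the bounded operators, respectively. Then $\Det K$ is of the form \eqref{eq:series} with $\theta=1-1/d$ and with $a$ depending only on $d$. If $K_0$ is analytic with values in $\mathfrak S_1$, the same is true of $\det(1+K)$.
\end{lemma}

\begin{proof}
Truncate the sum \eqref{eq:channels} and compress $K$ to a finite-dimensional subspace. The determinant of $1+\zeta K$ is then affine in each of the quantities $tz^{e_\alpha}$, with coefficients analytic in $z$. So its coefficient of $t^n$ is divisible by $z^{\sigma_n}$, and its coefficient of $z^j$ has degree at most $\max\{n:\sigma_n\leq j\}\leq C(1+j)^{1-1/d}$ in $t$. The product over $\zeta$ multiplies this bound by at most $d+1$. The bounds survive the passage to the limit.
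\end{proof}

The last lemma of this section is purely algebraic. Let $r,J\geq1$ be integers, and let $m$ be the number of $\alpha$ with $e_\alpha<J$. Let $\mathcal J$ be the vector space of symmetric matrices $X=(x_{ab})$ of size $r+m$ with entries in $\C[z]/(z^J)$. For $I\subset\{1,\ldots,m\}$ let $X_I$ be the principal submatrix with the indices $1,\ldots,r$ and $r+\alpha$, $\alpha\in I$. We put $e(I)=\sum_{\alpha\in I}e_\alpha$ and
\begin{equation}\label{eq:minors}
\mathcal P_X(z,t)=\sum_I t^{|I|}z^{e(I)}\det X_I\mod z^J\,.
\end{equation}

\begin{lemma}\label{codim}
The set $Z=\{X\in\mathcal J:\ \mathcal P_X=0\}$ has codimension at least
$$
\frac12\sum_{n\geq0}(J-\sigma_n)_+\geq c_d\,J^{2-1/d}\,.
$$
\end{lemma}

\begin{proof}
We degenerate minors to their antidiagonal terms, as in \cite{KM}. The set $Z$ is defined by the homogeneous equations
$$
\sum_{|I|=n}z^{e(I)-\sigma_n}\det X_I\equiv0\mod z^{J-\sigma_n}\,,
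$$
where $n$ runs over the integers with $\sigma_n<J$; these satisfy $n\leq m$. Replace $x_{ab}$ by $\epsilon^{ab}x_{ab}$. Let $k=r+n$. In the principal minor with indices $i_1<\dots<i_k$, the term of a permutation $\pi$ acquires the factor $\epsilon$ to the power
$$
\sum_a i_ai_{\pi(a)}\geq\sum_a a\,\pi(a)\geq\sum_a a(k+1-a)\,.
$$
Equality holds throughout only if $i_a=a$ and $\pi(a)=k+1-a$ for all $a$. After division by the lowest power of $\epsilon$, the equations therefore converge, as $\epsilon\to0$, to
$$
\prod_{a=1}^{k}x_{a,k+1-a}\equiv0\mod z^{J-\sigma_n}\,,\qquad k=r+n\,.
$$
Let $Z_0$ be the zero set of these equations. The $n$-th one says that the orders of vanishing of the $k$ factors add up to at least $J-\sigma_n$. Each independent entry occurs at most twice in the product, and different $n$ involve different entries. So $Z_0$ is a finite union of coordinate subspaces of codimension at least $\frac12\sum_n(J-\sigma_n)_+$.

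Choose a subspace of this dimension, rounded up, that meets $Z_0$ only at the origin. By homogeneity and the compactness of its unit sphere, it meets the rescaled copy of the cone $Z$ only at the origin when $\epsilon$ is small. This gives the bound on the codimension. The last inequality follows from \eqref{eq:sigma}.
\end{proof}


\section{Resolvent bounds}

In this section $d\geq2$ is arbitrary and $z_0=e^{-2}$. Let $R\geq1$, let $\Omega=\{|x|<R+1\}$, and let $V$ be a bounded potential with
\begin{equation}\label{eq:class}
\supp V\subset\{|x|\leq R\}\,,\qquad\re V\geq-z_0/2\,.
\end{equation}
Then $-z_0$ is not an eigenvalue of $H=-\Delta+V$. With $\mathcal T=(1+VR_0(z_0))^{-1}V$ we have
\begin{equation}\label{eq:factor}
1+VR_0(z)=\left(1+VR_0(z_0)\right)\left(1+\mathcal T\,(R_0(z)-R_0(z_0))\right).
\end{equation}

\begin{proposition}\label{resbound}
Let $z=\kappa^2$ with $|z|=2$ and $z\neq-2$. Let $b\in\C$ and
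$$
\mathcal Z=R_0(z)-R_0(z_0)+b\,\mathcal E(\kappa)\mathcal E(-\kappa)^T\,.
$$
Then
$$
\ln|\Det(\mathcal T\mathcal Z)|\leq C\,R^d\,\ln\frac{2\pi}{\pi-|\arg z|}\,,
$$
where $C$ depends only on $d$ and on an upper bound for $|b|$.
\end{proposition}

\begin{proof}
In terms of singular values, let $\mathcal S(K)=\sum_j\ln(1+s_j(K)^{d+1})$. Weyl's inequality \cite[Theorem 1.15]{Si} gives $\ln|\Det K|\leq\mathcal S(K)$. From $s_{2j-1}(K+K')\leq s_j(K)+s_j(K')$ we get $\mathcal S(K+K')\leq C(\mathcal S(K)+\mathcal S(K'))$. Multiplying $K$ by an operator of bounded norm increases $\mathcal S$ at most by a bounded factor. Finally, $\mathcal S(K)\leq C\|K\|_{\mathfrak S_q}^q$ for $1\leq q\leq d+1$.

Let $\Lambda=(-\Delta+z_0)^{1/2}$. By \eqref{eq:class}, $\re(H+z_0)\geq\Lambda^2/2$ in the sense of forms, so $\|\Lambda(H+z_0)^{-1}\Lambda\|\leq2$. By the resolvent identity,
$$
\Lambda^{-1}\mathcal T\Lambda^{-1}=1-\Lambda(H+z_0)^{-1}\Lambda\,,
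$$
and this operator has norm at most $3$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, $|\nabla\chi|\leq2$ and $\chi=1$ for $|x|\leq R$. Since $\mathcal T=\chi\mathcal T\chi$, the operator $\mathcal T\mathcal Z$ has the same non-zero eigenvalues as $(\Lambda^{-1}\mathcal T\Lambda^{-1})(\Lambda\chi\mathcal Z\chi\Lambda)$. Writing $\Lambda=\Lambda^{-1}(z_0-\Delta)$ we find $\Lambda\chi=\sum_{k=0}^dL_k\1_\Omega\partial_k$, where $\partial_0=1$ and $\|L_k\|\leq C$. It thus suffices to bound $\mathcal S(\1_\Omega\partial_k\mathcal Z\partial_l\1_\Omega)$ for $0\leq k,l\leq d$.

The operator $\partial_k(R_0(z)-R_0(z_0))\partial_l$ is a Fourier multiplier whose symbol is bounded by $C|\xi^2+z|^{-1}$. The compression to $\Omega$ of its part with $|\xi|\leq2$ has trace norm at most
$$
C|\Omega|\int_{|\xi|\leq2}\frac{d\xi}{|\xi^2+z|}\leq CR^d\ln\frac{2\pi}{\pi-|\arg z|}\,.
$$
For the part with $|\xi|>2$, the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} bounds the $(d+1)$-st power of the $\mathfrak S_{d+1}$ norm by $C|\Omega|\int_{|\xi|>2}|\xi|^{-2(d+1)}d\xi\leq CR^d$.

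The remaining term is $\mathcal E(\kappa)\,q\,\mathcal E(-\kappa)^T$ with a bounded function $q$ on the sphere. We have $\|\mathcal E(\pm\kappa)\|\leq e^{CR}$. The Taylor polynomial of $e^{\kappa x\cdot\omega}$ of degree less than $n$ approximates $\mathcal E(\kappa)$ within $e^{CR-n}$ and has rank at most $Cn^{d-1}$. So the singular values of this term are at most $\exp(CR-cj^{1/(d-1)})$, and its contribution to $\mathcal S$ is at most $CR^d$.
\end{proof}


\section{The determinant at the threshold}\label{sec:threshold}

In this section $d$ is even, and $V_0$, $\Omega$ and $M$ are as in Theorem \ref{main2}. We choose $R$ with $\supp V_0\subset\{|x|\leq R\}\subset\Omega$, and an open ball $\Omega'$ with closure in $\Omega\cap\{|x|>R\}$.

Let $\mathcal N=\ker(1+V_0A(0))$ have the orthonormal basis $f_1,\ldots,f_r$. These functions vanish outside $\supp V_0$. Note that $u\mapsto V_0u$ maps $\ker(1+A(0)V_0)$ isomorphically onto $\mathcal N$. Let $\Psi:\C^r\to L^2(\Omega)$ have the columns $\overline{f_1},\ldots,\overline{f_r}$, and put
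$$
\tilde A(z)=A(z)+\Psi\Psi^T\,.
$$
We claim that $1+\tilde A(0)V_0$, and hence its transpose, is invertible. Let $u$ be in its kernel. Pairing the equation with $f_1,\ldots,f_r$ gives $\Psi^TV_0u=0$. Then $u\in\ker(1+A(0)V_0)$, so $V_0u$ belongs to $\mathcal N$ and is orthogonal to $\mathcal N$. Thus $V_0u=0$ and $u=0$.

For small $z$ and for $V$ supported in $\Omega$ and uniformly close to $V_0$ we can therefore write
$$
1+V(A(z)+tB(z))=(1+V\tilde A(z))(1+K_V(z,t))\,,
$$
where
$$
K_V(z,t)=(1+V\tilde A(z))^{-1}V\left(tB(z)-\Psi\Psi^T\right).
$$
The function
$$
D_V(z,t)=\det(1+K_V(z,t))
$$
is analytic in $(V,z,t)$. By Lemma \ref{degree} it is of the form \eqref{eq:series} with $\theta=1-1/d$. By Lemma \ref{mult} the zeroes of $D_V(z,\ln z)$ correspond to the small eigenvalues $-z$ of $-\Delta+V$, with multiplicities. In particular $D_{V_0}\not\equiv0$. We denote its order by $J$.

\begin{lemma}\label{order}
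We have $M\leq r$ and $M\leq J$. If $V_0$ is real, then $J\leq M+d+2$.
\end{lemma}

\begin{proof}
Let $u\in\ker(-\Delta+V_0)$ and $f=V_0u$. Then $u\to0$ at infinity. The function $u+A(0)f$ is harmonic on $\R^d$ and $O(\ln|x|)$, hence constant. Its behavior at infinity shows that the constant is zero, and that $\int f=0$ if $d=2$. Thus $f\in\mathcal N$ and $B(0)f=0$. These $f$ form a space $\mathcal N_0\subset\mathcal N$ of dimension $M$. Conversely, if the moments of $f\in\mathcal N$ of orders $0$ and $1$ vanish, then $-A(0)f$ is $O(|x|^{-d})$ and lies in $\ker(-\Delta+V_0)$. So $M\leq r\leq M+d+1$.

Let $z\to0+$ and $w=\ln z$. Let $\mathcal K$ be the sum of the ranges of the operators $K_{V_0}(0,t)$, $t\in\C$. It has dimension at most $r+1$ and contains $\mathcal N_0$. With respect to $\mathcal K\oplus\mathcal K^\perp$, the first row of $K_{V_0}(z,w)$ is $O(|w|)$ and the second row is $O(z|w|)$ in trace norm. Hence
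$$
D_{V_0}(z,w)=(1+o(1))\det E(z)\,,
$$
where $E(z)=O(|w|)$ is the Schur complement of $1+K_{V_0}(z,w)$ on $\mathcal K$. For $f\in\mathcal N_0$ we have $(1+K_{V_0}(z,w))f=O(z|w|)$, and so $E(z)f=O(zw^2)$. Thus $\det E(z)=O(z^M|w|^C)$, and \eqref{eq:leading} gives $J\geq M$.

If $V_0$ is real, $-\Delta+V_0$ has finitely many negative eigenvalues. Therefore $(1+V_0R_0(z))^{-1}=1-V_0(-\Delta+V_0+z)^{-1}$ is $O(1/z)$. The same is then true of $(1+K_{V_0}(z,w))^{-1}$ and of its block $E(z)^{-1}$. So $|\det E(z)|\geq cz^{r+1}$ and $J\leq r+1$.
\end{proof}

Assume now that $M\geq1$, and let $m$ and $\mathcal J$ be as in Lemma \ref{codim}. Let $\Xi(z):\C^{r+m}\to L^2(\Omega)$ have the columns of $\Psi$, followed by $\phi_1(z),\ldots,\phi_m(z)$. By \eqref{eq:channels},
$$
tB(z)-\Psi\Psi^T\equiv\Xi(z)\diag(-1,\ldots,-1,tz^{e_1},\ldots,tz^{e_m})\,\Xi(z)^T\mod z^J\,.
$$
We define
$$
X(V)=\Xi^T(1+V\tilde A)^{-1}V\,\Xi-\diag(\underbrace{1,\ldots,1}_r,0,\ldots,0)\mod z^J\,.
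$$
This matrix is symmetric, so $X(V)\in\mathcal J$. We use $\det(1+KL)=\det(1+LK)$ and expand the resulting determinant of size $r+m$ in principal minors. With the notation \eqref{eq:minors} this gives
\begin{equation}\label{eq:reduction}
D_V(z,t)\equiv(-1)^r\,\mathcal P_{X(V)}(z,t)\mod z^J\,.
\end{equation}
The following proposition, our main technical result, says that there is no local constraint on $X(V)$.

\begin{proposition}\label{realize}
There is a finite-dimensional space $\mathcal W\subset C_c^\infty(\Omega')$ in which every neighborhood of $0$ contains a point $W_1$ with the following properties: $X(V_0+W_1)=X(V_0)$, and the map $\mathcal W\ni W\mapsto X(V_0+W)\in\mathcal J$ is a submersion at $W_1$.
\end{proposition}

We also need potentials for which $M$ is large.

\begin{proposition}\label{wells}
For any $N\in\N$ there is a bounded potential $V_0$, supported in $\{|x|\leq C_dN^{1/d}\}$, with $\re V_0\geq-C_d$ and $\dim\ker(-\Delta+V_0)\geq N-d-2$.
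\end{proposition}

\begin{proposition}\label{radial}
There is a real radial $V_*\in C_c^\infty(\R^d)$ with the following property. If $k\in\N$ and $h=1/(2n+d)$ with $n$ sufficiently large, there is a real $W_*\in C_c^\infty(\{|x|<1\})$ with $\|W_*\|_{C^k}\leq\frac12e^{-1/h}$ and
$$
\dim\ker(-h^2\Delta+V_*+W_*)\geq c_d\,h^{-(d-1)}\,.
$$
\end{proposition}

These three propositions are proved in Sections \ref{sec:realize} and \ref{sec:modes}, after we have seen how they are used.


\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) We may assume that $M\geq1$ and that $\delta$ is small. By Proposition \ref{realize} there are a neighborhood $\mathcal U\subset\mathcal J$ of $X(V_0)$ and an analytic map $X\mapsto W(X)\in\mathcal W$ on $\mathcal U$ such that $X(V_0+W(X))=X$ and $\|W(X)\|_{C^k}<\delta$. Put $F_X=D_{V_0+W(X)}$. By \eqref{eq:reduction}, its coefficients with $j<J$ are polynomials in $X$, and their common zero set is the set $Z$ of Lemma \ref{codim}. By the definition of $J$ we have $X(V_0)\in Z$. Proposition \ref{lower} now yields $c_dJ^{2-1/d}$ distinct zeroes in $S_\delta$, and $J\geq M$ by Lemma \ref{order}.

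(2) Let $cz^Jt^n$ be the first non-zero term of $D_{V_0}$. For small $\rho>0$ put
$$
F_V(z,t)=\frac{D_V(\rho z,\,t+\ln\rho)}{2c\,\rho^J(\ln\rho)^n}\,.
$$
This is again of the form \eqref{eq:series}, with the same $a$ and $\theta$. As $\rho\to0$ we have $F_{V_0}\to z^J/2$ uniformly for $|z|\leq1$, $|t|\leq2$. We fix $\rho$ so small that $|F_{V_0}|<1$ on this set and $|F_{V_0}(e^{-2},-2)|>e^{-2J-1}$. Both inequalities persist for $V$ close to $V_0$. By Proposition \ref{upper}, $-\Delta+V$ then has at most $C_d(2J+1)^{2-1/d}$ eigenvalues with $|\lambda|\leq\rho e^{-2}$. It remains to use $J\leq M+d+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Upper bounds.} After a dilation we have to count the eigenvalues with $|\lambda|\leq e^{-3}$ of $-\Delta+V$, where $V$ satisfies \eqref{eq:class} with $R=e^{3/2}/h$.

Let $d$ be even and put
$$
F(z,t)=\Det\left(\mathcal T\,(A(z)+tB(z)-R_0(z_0))\right).
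$$
This function is entire, $F(e^{-2},-2)=1$, and Lemma \ref{degree} applies to it. By \eqref{eq:factor} and Lemma \ref{mult}, it suffices to count the zeroes of $F(e^w,w)$ in $\Pi$. Since $A(z)+tB(z)=R_0(z)+(t-\ln z)B(z)$, Proposition \ref{resbound} bounds $\ln|F(z,t)|$ for $|z|=2$ and $|t|\leq1$. The bound is integrable over the circle, and $\ln|F(\cdot,t)|$ is subharmonic. So $\ln|F|\leq J:=CR^d$ in the unit bidisc. Proposition \ref{upper}, applied to $e^{-J}F$, gives at most $CJ^{2-1/d}=C'R^{2d-1}$ zeroes. Its second assertion, with $T=3+\ln(1/\delta)$, gives the bound stated after the theorem.

If $d$ is odd, $R_0(\kappa^2)$ extends from $\{\re\kappa>0\}$ to an entire function $\mathcal R(\kappa)$ on $L^2(\Omega)$. For $\re\kappa<0$ this function equals $R_0(\kappa^2)$ plus a constant multiple of $\kappa^{d-2}\mathcal E(\kappa)\mathcal E(-\kappa)^T$; see \cite[Section 3.1]{DZ}. The entire function $\Det(\mathcal T(\mathcal R(\kappa)-R_0(z_0)))$ equals $1$ at $\kappa=1/e$. By the same argument it is bounded by $e^{CR^d}$ in the unit disc. Jensen's inequality gives at most $CR^d$ zeroes with $|\kappa|\leq 1/2$.

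\emph{Lower bounds.} For odd $d$ we take $V=-\1_{\{|x|<1\}}$ and use Weyl's law. Let $d$ be even and $N=\lfloor c\,h^{-d}\rfloor$ with a small $c=c(d)$. A dilation of the potential in Proposition \ref{wells} gives a $V_0$ supported in $\{|x|\leq1/2\}$ with $\re V_0\geq-h^{-2}/2$ and $M\geq N-d-2$. We apply Theorem \ref{main2}(1) in the unit ball with $\delta<1/2$. The potential $V=h^2(V_0+W)$ is admissible, and \eqref{eq:op} has at least $c_dM^{2-1/d}\geq c_d'\,h^{-(2d-1)}$ distinct eigenvalues in $-S_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Theorem \ref{main2}(1) to $V_0=h^{-2}(V_*+W_*)$ from Proposition \ref{radial}, with $\delta\leq\frac12e^{-1/h}$, and note that $(d-1)(2-1/d)=2d-3+1/d$.
\end{proof}


\section{Proof of Proposition \ref{realize}}\label{sec:realize}

We keep the notation of Section \ref{sec:threshold} and put
$$
U(z)=(1+\tilde A(z)V_0)^{-1}\Xi(z)\,,\qquad G(z)=(1+\tilde A(z)V_0)^{-1}\tilde A(z)\,.
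$$
For small $W\in C_c^\infty(\Omega')$ the resolvent identity gives, modulo $z^J$,
\begin{equation}\label{eq:theta}
\Theta(W):=X(V_0+W)-X(V_0)=U^TW(1+GW)^{-1}U=\Theta_1(W)+\Theta_2(W)+O(\|W\|_\infty^3)\,,
\end{equation}
where $\Theta_1(W)=U^TWU$ and $\Theta_2(W)=-U^TWGWU$. The linear map $\Theta_1$ need not be onto, and we work with $\Theta_2$.

We regard $U(z,x)$ as a row vector of functions of $x$. On $\Omega'$ it equals $(0,\phi_1,\ldots,\phi_m)-A(z)V_0U$, so $(-\Delta+z)U=0$ there. The operator $G=\tilde A-\tilde AV_0(1+\tilde AV_0)^{-1}\tilde A$ is symmetric, and the operator between the two factors $\tilde A$ is localized in $\supp V_0$ on both sides. Hence on $\Omega'\times\Omega'$ the kernel $G(z,x,y)$ differs from $A(z,x-y)$ by a function that is smooth in $(x,y)$ and analytic in $z$.

\begin{lemma}\label{indep}
The components of $U(0,\cdot)$ are linearly independent on $\Omega'$.
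\end{lemma}

\begin{proof}
Let $a\in\C^r$ and $b\in\C^m$, and suppose that $u=U(0)(a,b)$ vanishes on $\Omega'$. For $|x|>R$ the function $u$ is the restriction of $\sum_\alpha b_\alpha\phi_\alpha(0)-A(0)V_0u$. This function is harmonic in $\{|x|>R\}$ and therefore vanishes there. Its second term is $o(1)$ at infinity if $d\geq4$. If $d=2$, it is $(c-(2\pi)^{-1}\ln|x|)\int V_0u+o(1)$. In either case the polynomial $\sum_\alpha b_\alpha\phi_\alpha(0)$ must vanish, so $b=0$.

The invertible operator $1+\tilde A(0)V_0$ maps the $r$-dimensional space $\ker(1+A(0)V_0)$ into, and hence onto, the range of $\Psi$. So $u=(1+\tilde A(0)V_0)^{-1}\Psi a$ lies in this kernel and solves $(-\Delta+V_0)u=0$ in $\Omega$. By unique continuation $u=0$, and so $a=0$.
\end{proof}

\begin{lemma}\label{rank}
If $\Lambda$ is a non-zero linear functional on $\mathcal J$, then the quadratic form $\Lambda\circ\Theta_2$ on $C_c^\infty(\Omega')$ has infinite rank.
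\end{lemma}

\begin{proof}
We write $[z^j]$ for the coefficient of $z^j$. There is a non-zero $\Gamma\in\mathcal J$ with $\Lambda(X)=[z^{J-1}]\tr(\Gamma X)$. The form $-\Lambda\circ\Theta_2$ has the symmetric kernel
$$
q(x,y)=[z^{J-1}]\,p(z,x,y)\,G(z,x,y)\,,\qquad p(z,x,y)=U(z,x)\,\Gamma(z)\,U(z,y)^T\,.
$$
It is smooth off the diagonal. We will show that, for all $y$ in a non-empty open set, $q(\cdot,y)$ is not smooth at $y$. These functions are then linearly independent. They are limits in $L^1$ of functions $\int q(\cdot,y')W(y')\,dy'$, so the rank is infinite.

Let $\Gamma=z^k\Gamma_k+O(z^{k+1})$ with $\Gamma_k\neq0$ and $k<J$. By Lemma \ref{indep}, $\Gamma_kU(0,y)^T\neq0$ for $y$ in a non-empty open set. For such $y$, again by Lemma \ref{indep}, $[z^k]p(z,\cdot,y)$ is a non-zero harmonic function. Since $(-\Delta_x+z)p=0$, there is a spherical harmonic $Y$, of degree $\ell$ say, such that for small $\rho$
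$$
\int_{\Sph^{d-1}}p(z,y+\rho\omega,y)\,Y(\omega)\,d\omega=\beta(z)\,\rho^\ell\,\mathsf F_{\ell+\nu+1}(z\rho^2/4)\,,
$$
where $\beta(z)=\sum_{j\geq k}\beta_jz^j$ and $\beta_k\neq0$.

If a function is smooth near $y$, its $Y$-component is $\rho^\ell$ times a function that is smooth up to $\rho=0$. The $Y$-component of $q(\cdot,y)$, divided by $\rho^\ell$, differs by such a smooth function from
\begin{equation}\label{eq:singular}
\sum_{j=0}^{J-1-k}\beta_{J-1-j}\,g_j(\rho)\,,\qquad g_j(\rho)=[z^j]\,\mathsf F_{\ell+\nu+1}(z\rho^2/4)\,A(z,\rho)\,.
\end{equation}
By \eqref{eq:B} and \eqref{eq:A},
$$
g_j(\rho)=\gamma_j\,\rho^{2j-2\nu}\quad\text{if}\ j<\nu\,,\qquad g_j(\rho)=(\gamma_j\ln\rho+\gamma_j')\,\rho^{2j-2\nu}\quad\text{if}\ j\geq\nu\,.
$$
For $j\geq\nu$, the number $\gamma_j$ is a non-zero multiple of a Taylor coefficient of $\mathsf F_{\ell+\nu+1}\mathsf F_{\nu+1}$, and these coefficients are positive. For $j<\nu$, the Chu--Vandermonde identity shows that $\gamma_j$ is a non-zero multiple of
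$$
\sum_{i=0}^j\frac1{i!\,(1-\nu)_i\,(j-i)!\,(\ell+\nu+1)_{j-i}}=\frac{(\ell+j+1)_j}{j!\,(1-\nu)_j\,(\ell+\nu+1)_j}\neq0\,.
$$
So the $g_j$ are linearly independent modulo functions that are smooth up to $\rho=0$. Since $\beta_k\neq0$, the sum \eqref{eq:singular} is not smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Let $s=\dim\mathcal J$. The kernel of $\Theta_1$ has finite codimension, so every $\Lambda\circ\Theta_2$ with $\Lambda\neq0$ still has infinite rank on it. The rank is lower semicontinuous and the unit sphere of functionals is compact. Hence there is a finite-dimensional space $\mathcal W\subset\ker\Theta_1$ on which all these forms have rank at least $2s$.

The differential of $\Theta_2:\mathcal W\to\mathcal J$ fails to be onto at $W$ exactly when $W$ lies in the null space of some $\Lambda\circ\Theta_2$. These null spaces have codimension at least $2s$ and are parametrized by a projective space of dimension $s-1$. So their union has codimension at least $s+1$. The cone $\{\Theta_2=0\}$ has codimension at most $s$. Therefore it contains a point $W_0$ at which $\Theta_2$ is a submersion.

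We conclude by the usual rescaling at a regular zero of the second derivative (compare \cite{Av}). By \eqref{eq:theta}, the map $(\epsilon,W)\mapsto\epsilon^{-2}\Theta(\epsilon W)$ is analytic near $(0,W_0)\in\C\times\mathcal W$ and equals $\Theta_2$ at $\epsilon=0$. The implicit function theorem gives points $W_\epsilon\to W_0$ such that $\Theta(\epsilon W_\epsilon)=0$ and $\Theta$ is a submersion at $\epsilon W_\epsilon$ for small $\epsilon\neq0$. We take $W_1=\epsilon W_\epsilon$.
\end{proof}


\section{Proof of Propositions \ref{wells} and \ref{radial}}\label{sec:modes}

\begin{proof}[Proof of Proposition \ref{wells}]
We surround each of $N$ wells by a high complex barrier. The barriers shape the fields that leak out of the wells in such a way that the wells do not interact.

Choose points $x_1,\ldots,x_N$ with $|x_j|\leq C_dN^{1/d}$ and mutual distances at least $7$. In polar coordinates $x=x_j+\rho\omega$ let
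$$
\mathcal B_j=\{\rho<1\}\,,\qquad\mathcal A_j=\{1<\rho<2\}\,,\qquad\Sigma_j=\{\rho=2\}\,.
$$
Let $\mathcal B=\bigcup_j\mathcal B_j$, and let $\mathcal O$ be the region outside all the $\Sigma_j$. We use the Hilbert space $\mathcal H=\{u\in H^1_{\rm loc}(\R^d):\nabla u\in L^2\}$ with squared norm $\int|\nabla u|^2+\int_{\mathcal A_1}|u|^2$.

\emph{Step 1.} For a smooth function $\tau_j$ on $\Sigma_j$, let $v_j$ minimize the Dirichlet integral over $\mathcal O$ among the functions equal to $\tau_j$ on $\Sigma_j$ and to zero on the other spheres. With $\partial_n$ the outer normal derivative of $\mathcal O$, put
$$
\mathcal D_{ij}=\int_{\mathcal O}\nabla v_i\cdot\nabla v_j=\int_{\Sigma_j}\tau_j\,\partial_nv_i\,.
$$
We choose inductively $\tau_j=e^{\phi_j}$, with $\phi_j$ smooth, so that $\mathcal D_{ij}=0$ for $i<j$. Let $\tau_1,\ldots,\tau_{j-1}$ be given. The functions $\partial_nv_i|_{\Sigma_j}$, $i<j$, are linearly independent. Indeed, a combination of these $v_i$ with vanishing normal derivative on $\Sigma_j$ has zero Cauchy data there and thus vanishes in $\mathcal O$. So there are smooth $\eta_{ij}$ on $\Sigma_j$ with $\int_{\Sigma_j}\eta_{ij}\,\partial_nv_k=\delta_{ik}$ for $i,k<j$. We take
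$$
\tau_j=e^{\sqrt{-1}\,\xi\omega_1}-\sum_{i<j}\eta_{ij}\int_{\Sigma_j}e^{\sqrt{-1}\,\xi\omega_1}\,\partial_nv_i\,.
$$
The sum tends to zero as $\xi\to\infty$, by the Riemann--Lebesgue lemma. Hence $\tau_j$ has a smooth logarithm if $\xi$ is large.

Now replace each $\tau_j$ by $\tau_j+\sum_{i<j}a_{ij}\eta_{ij}$ with small $a_{ij}\in\C$. These functions are still of the form $e^{\phi_j}$, with $\phi_j$ depending continuously on $a$. Let $s\in\C^N$. The map
\begin{equation}\label{eq:limitmap}
(a,s)\mapsto\left(\mathcal D_{ij}+\delta_{ij}s_j\right)_{i\leq j}
\end{equation}
vanishes at $a=0$, $s_j=-\mathcal D_{jj}$. Its Jacobian there is triangular with ones on the diagonal, if the $a_{ij}$ are ordered by $j$ and the $s_j$ come last. From now on $(a,s)$ ranges over a small closed ball around this non-degenerate zero. All limits below are uniform in $(a,s)$.

\emph{Step 2.} Let $\Lambda$ be large. We define a positive radial $C^1$ function $f$ as follows. For $\rho\geq2$ it equals $1$. For $1<\rho<2$ it solves $\Delta f=\Lambda^2f$. For $\rho<1$ it solves $-\Delta f=\gamma f$, where $\gamma$ is determined by matching $f'/f$ at $\rho=1$. The Riccati equation for $f'/f$ shows that $|f'|\leq C\Lambda f$ for $1\leq\rho\leq2$, and that $f(1)$ and $-f'(1)/f(1)$ tend to infinity with $\Lambda$. Hence $\gamma$ tends to the first Dirichlet eigenvalue $\gamma_1$ of the unit ball, and $\epsilon:=\|f\|_{L^2(\{\rho<1\})}^{-1}\to0$.

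Fix smooth functions $\vartheta$ and $\chi$ such that $\vartheta=0$ for $\rho\leq1$, $\vartheta=1$ for $\rho\geq3/2$, $\chi=1$ for $\rho\leq9/4$, and $\chi=0$ for $\rho\geq3$. Put
$$
w_j=\chi(\rho)f(\rho)\,e^{\vartheta(\rho)\phi_j(\omega)}\,,\qquad Q=\sum_j\1_{\mathcal A_j}\frac{\Delta w_j}{w_j}\,.
$$
Then $Q=\Lambda^2+O(\Lambda)$ on each $\mathcal A_j$, and
\begin{equation}\label{eq:quasimode}
(-\Delta+Q)w_j=\gamma\1_{\mathcal B_j}w_j+g_j\,,\qquad g_j=-\1_{\mathcal O}\Delta w_j\,.
\end{equation}
Note that $g_j$ does not depend on $\Lambda$.

Fix a large ball containing the supports of all $w_j$. For $g$ in $L^2$ of this ball let $G_Qg\in\mathcal H$ be the solution of $\int(\nabla u\cdot\nabla v+Quv)=\int gv$ for all $v\in\mathcal H$. It exists by the Lax--Milgram lemma, and $G_Q^T=G_Q$. As $\Lambda\to\infty$, the operator $G_Q$ converges in norm on $L^2$ of this ball to the solution operator $G_\infty$ of the problem in which $u$ and $v$ vanish on all $\mathcal A_j$. Indeed, for bounded $g$ the solutions are bounded in $\mathcal H$ and are $O(1/\Lambda)$ in $L^2(\mathcal A_j)$. Their weak limits solve the limit problem, and Rellich's theorem applies. The limit problem decouples into Dirichlet problems in $\mathcal O$ and in the $\mathcal B_j$.

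\emph{Step 3.} On $L^2(\mathcal B)$ consider
$$
K=\1_{\mathcal B}G_Q\1_{\mathcal B}-\sum_j\left(\gamma^{-1}+\epsilon^2\gamma^{-2}s_j\right)\1_{\mathcal B_j}\,.
$$
The functions $\psi_j=\epsilon\1_{\mathcal B_j}w_j$ are real and orthonormal, and they converge to the Dirichlet ground states of the $\mathcal B_j$. Let $P$ be the orthogonal projection onto their span. By Step 2, $P^\perp KP^\perp$ has a uniformly bounded inverse on the range of $P^\perp$. By \eqref{eq:quasimode},
$$
\gamma\,G_Q\psi_j=\epsilon\,(w_j-G_Qg_j)\,.
$$
Since $G_\infty g_j=0$ on $\mathcal B$, this gives $P^\perp KP=o(\epsilon)$, and by symmetry $PKP^\perp=o(\epsilon)$. Using the same identity twice we get
$$
\int\psi_i\,K\psi_j=-\epsilon^2\gamma^{-2}\left(\delta_{ij}s_j+\int(w_i-G_Qg_i)\,g_j\right).
$$
In $\mathcal O$ we have $w_i-G_\infty g_i=v_i$. As $\partial_nw_j=0$ on $\partial\mathcal O$, the last integral converges to $\int_{\mathcal O}\nabla v_i\cdot\nabla w_j=\mathcal D_{ij}$.

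Let $E(a,s)$ be the Schur complement of $K$ on the range of $P$. It is a symmetric matrix that depends continuously on $(a,s)$, and we have shown that $-\epsilon^{-2}\gamma^2E$ converges uniformly to the map \eqref{eq:limitmap}. By the stability of the Brouwer degree, for large $\Lambda$ there is a point $(a,s)$ with $E=0$. At this point $\dim\ker K=N$. We put
$$
V_0=Q-\sum_j\left(\gamma^{-1}+\epsilon^2\gamma^{-2}s_j\right)^{-1}\1_{\mathcal B_j}\,.
$$
Then $\re V_0\geq-2\gamma_1$ for large $\Lambda$. The functions $u=G_Q\psi$, $\psi\in\ker K$, form an $N$-dimensional space of solutions of $(-\Delta+V_0)u=0$. Outside a ball they are harmonic with finite Dirichlet integral. At most $d+2$ linear conditions remove their terms of angular momentum $0$ and $1$ at infinity, and then $u=O(|x|^{-d})$ is square integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radial}]
We truncate the harmonic oscillator and restore the degeneracy of one of its levels. Let
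$$
V_*(x)=\chi(|x|)\left(|x|^2-1\right),
$$
where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=1$ on $[0,R]$ and $\chi=0$ on $[R+1,\infty)$. The number $R\geq1$ will be chosen large. Constants $C$ do not depend on $R$ or $n$. Let $\mathcal L$ be the set of $\ell\in[n/2,n]$ with $\ell\equiv n\pmod2$. For a radial potential $V$ the zero energy equation with angular momentum $\ell$ is
\begin{equation}\label{eq:ode}
(r^{d-1}u')'=r^{d-1}\left(\ell(\ell+2\nu)r^{-2}+h^{-2}V(r)\right)u\,.
\end{equation}
For $V=r^2-1$, $h=1/(2n+d)$ and $\ell\in\mathcal L$ it has the solution
$$
f_\ell(r)=r^\ell e^{-r^2/(2h)}\,{}_1F_1\left(-\tfrac{n-\ell}2;\ell+\tfrac d2;\tfrac{r^2}h\right).
$$
The last factor is a polynomial. Since $h(\ell+d/2)\geq1/4$, the absolute values of its terms add up to at most $(1+4r^2)^{(n-\ell)/2}$. Hence $|f_\ell(r)|\leq(1+2r)^ne^{-nr^2}$.

\emph{Step 1.} Fix $\phi\in C_c^\infty((1/2,1))$ with $\phi\geq0$ and $\phi=1$ on $[0.6,0.9]$. We claim that the Gram matrix $\Gamma_{\ell\ell'}=\int\phi f_\ell^2f_{\ell'}^2\,r^{d-1}dr$ satisfies
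\begin{equation}\label{eq:gram}
\|\Gamma^{-1}\|\leq C^n\,.
\end{equation}
Let $s=r^2$, $\mathsf D=2s\partial_s$, $\mu_\ell=\ell+\nu$ and $Q=h^{-2}(s^2-s)$. The function $\psi=r^\nu f_\ell$ solves $\mathsf D^2\psi=(\mu_\ell^2+Q)\psi$. Its square $y_\ell=s^{\mu_\ell}(1+O(s))$ therefore satisfies the classical third order equation
$$
\mathcal Ry_\ell=4\mu_\ell^2\,y_\ell\,,\qquad\mathcal R=\mathsf D^2-\mathsf D^{-1}\left(4Q\,\mathsf D+2(\mathsf DQ)\right).
$$
We let $\mathcal R$ act on the power series $\sum_{j\geq n/2+\nu}c_js^j$ modulo $s^{n+\nu+1}$, with the norm $\sum|c_j|$. Then $\|\mathcal R\|\leq Cn^2$. With $k_0=\#\mathcal L-1$ we have $\prod_{\ell'\neq\ell}|\mu_\ell^2-\mu_{\ell'}^2|\geq n^{k_0}k_0!$. So the operator
$$
\prod_{\ell'\in\mathcal L\setminus\{\ell\}}\frac{\mathcal R-4\mu_{\ell'}^2}{4\mu_\ell^2-4\mu_{\ell'}^2}
$$
has norm at most $(Cn)^{k_0}/k_0!\leq e^{Cn}$. It maps $y=\sum_{\ell'}a_{\ell'}y_{\ell'}$ to $a_\ell y_\ell$, whence $|a_\ell|\leq C^n\|y\|$. Now $y=s^\nu e^{-s/h}p(s)$ with a polynomial $p$ of degree at most $n$, and the coefficients of $p$ are bounded by $C^n$ times its $L^2$ norm on any fixed interval. Thus $\|y\|^2\leq C^n\,a\cdot\Gamma a$ for real $a$, and \eqref{eq:gram} follows.

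\emph{Step 2.} Let $v_\ell$ solve \eqref{eq:ode} with $V=V_*$ and be a positive multiple of $r^{-\ell-2\nu}$ for $r\geq R+1$. Since $V_*\geq0$ for $r\geq1$, this function is positive and decreasing on $[1,\infty)$, and we normalize it by $v_\ell(1)=1$. Integrating \eqref{eq:ode} over $[R,R+1]$ gives $|v_\ell'(R)|\leq C_Rn^2$. The Wronskian $\omega_\ell=r^{d-1}(f_\ell'v_\ell-f_\ell v_\ell')$ is constant on $(0,R]$. Evaluating it at $R$ we find, for large $R$ and $n\geq n_0(R)$,
$$
|\omega_\ell|\leq C_R\,n^2(1+2R)^ne^{-nR^2}\leq e^{-nR^2/2}\,.
$$
We also note that $f_\ell(1)\neq0$, by the maximum principle on $[1,\infty)$.

For $a\in\R^{\mathcal L}$ put $W_a=\phi\sum_\ell a_\ell f_\ell^2$. By Cauchy's estimates, $\|W_a\|_{C^k}\leq C_kC^n|a|$. Let $u_\ell$ solve \eqref{eq:ode} with $V=V_*+W_a$ and equal $f_\ell$ for $r\leq1/2$. If $\|W_a\|_\infty\leq1$, Gronwall's inequality gives $|u_\ell|\leq C^n$ and $|u_\ell-f_\ell|\leq C^n|a|$ on $[1/2,1]$. We have
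$$
f_\ell(1)\,(u_\ell'v_\ell-u_\ell v_\ell')(1)=h^{-2}\int W_a\,u_\ell f_\ell\,r^{d-1}dr+u_\ell(1)\,\omega_\ell\,.
$$
So $u_\ell$ is a multiple of $v_\ell$ on $[1,\infty)$ for all $\ell\in\mathcal L$, provided that $a=\Gamma^{-1}\Phi(a)$, where
$$
\Phi_\ell(a)=-\int W_a\,(u_\ell-f_\ell)f_\ell\,r^{d-1}dr-h^2u_\ell(1)\,\omega_\ell\,.
$$
By \eqref{eq:gram}, $|\Gamma^{-1}\Phi(a)|\leq C^n(|a|^2+e^{-nR^2/2})$. We fix $R$ large in terms of $C$. Then $\Gamma^{-1}\Phi$ maps the ball $\{|a|\leq e^{-nR^2/3}\}$ continuously into itself, and by Brouwer's theorem it has a fixed point $a$. The function $W_*=W_a$ satisfies $\|W_*\|_{C^k}\leq\frac12e^{-1/h}$ for large $n$. The products $u_\ell Y$, where $\ell\in\mathcal L$ and $Y$ is a spherical harmonic of degree $\ell$, are square integrable zero modes of $-h^2\Delta+V_*+W_*$. They span a space of dimension at least $c_d\,n^{d-1}$.
\end{proof}


\begin{thebibliography}{FLLS}

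\bibitem[AAD]{AAD} A. A. Abramov, A. Aslanyan, E. B. Davies, \textit{Bounds on complex eigenvalues and resonances}. J. Phys. A \textbf{34} (2001), 57--72.

\bibitem[Av]{Av} E. R. Avakov, \textit{Extremum conditions for smooth problems with equality-type constraints}. USSR Comput. Math. Math. Phys. \textbf{25} (1985), no. 3, 24--32.

\bibitem[Ba]{Ba} N. N. Bautin, \textit{On the number of limit cycles which appear with the variation of coefficients from an equilibrium position of focus or center type}. Mat. Sbornik \textbf{30} (1952), 181--196.

\bibitem[BC]{BC} S. B\"ogli, J.-C. Cuenin, \textit{Counterexample to the Laptev--Safronov conjecture}. Comm. Math. Phys. \textbf{398} (2023), 1349--1370.

\bibitem[BFV]{BFV} A. Borichev, R. L. Frank, A. Volberg, \textit{Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials}. Adv. Math. \textbf{397} (2022), 108115.

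\bibitem[BZZ]{BZZ} D. I. Borisov, D. A. Zezyulin, M. Znojil, \textit{Bifurcations of thresholds in essential spectra of elliptic operators under localized non-Hermitian perturbations}. arXiv:2007.02258.

\bibitem[Br]{Br} T. Britz, A. Carey, F. Gesztesy, R. Nichols, F. Sukochev, D. Zanin, \textit{The product formula for regularized Fredholm determinants}. Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021), 42--51.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \textit{Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien}. Comment. Math. Helv. \textbf{61} (1986), 254--270.

\bibitem[Cu]{Cu} J.-C. Cuenin, \textit{Effective upper bounds on the number of resonances in potential scattering}. arXiv:2209.06079.

\bibitem[DHK]{DHK} M. Demuth, M. Hansmann, G. Katriel, \textit{On the discrete spectrum of non-selfadjoint operators}. J. Funct. Anal. \textbf{257} (2009), 2742--2759.

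\bibitem[DLMF]{DLMF} F. W. J. Olver et al. (eds.), \textit{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem[DZ]{DZ} S. Dyatlov, M. Zworski, \textit{Mathematical theory of scattering resonances}. Amer. Math. Soc., 2019.

\bibitem[Fr1]{Fr} R. L. Frank, \textit{Eigenvalue bounds for Schr\"odinger operators with complex potentials}. Bull. Lond. Math. Soc. \textbf{43} (2011), 745--750.

\bibitem[Fr2]{Fr3} R. L. Frank, \textit{Eigenvalue bounds for Schr\"odinger operators with complex potentials. III}. Trans. Amer. Math. Soc. \textbf{370} (2018), 219--240.

\bibitem[FLLS]{FLLS} R. L. Frank, A. Laptev, E. H. Lieb, R. Seiringer, \textit{Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued potentials}. Lett. Math. Phys. \textbf{77} (2006), 309--316.

\bibitem[FLS]{FLS} R. L. Frank, A. Laptev, O. Safronov, \textit{On the number of eigenvalues of Schr\"odinger operators with complex potentials}. J. Lond. Math. Soc. (2) \textbf{94} (2016), 377--390.

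\bibitem[FS]{FrSa} R. L. Frank, J. Sabin, \textit{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}. Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem[Ga]{Ga} R. R. Gadyl'shin, \textit{On local perturbations of Schr\"odinger operator on plane}. arXiv:math-ph/0208025.

\bibitem[Je]{Je} A. Jensen, \textit{Spectral properties of Schr\"odinger operators and time-decay of the wave functions. Results in $L^2(\R^m)$, $m\geq5$}. Duke Math. J. \textbf{47} (1980), 57--80.

\bibitem[JK]{JK} A. Jensen, T. Kato, \textit{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}. Duke Math. J. \textbf{46} (1979), 583--611.

\bibitem[KS]{KS} M. Klaus, B. Simon, \textit{Coupling constant thresholds in nonrelativistic quantum mechanics. I}. Ann. Physics \textbf{130} (1980), 251--281.

\bibitem[KM]{KM} A. Knutson, E. Miller, \textit{Gr\"obner geometry of Schubert polynomials}. Ann. of Math. \textbf{161} (2005), 1245--1318.

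\bibitem[LS]{LS} Y. Latushkin, A. Sukhtayev, \textit{The algebraic multiplicity of eigenvalues and the Evans function revisited}. Math. Model. Nat. Phenom. \textbf{5} (2010), 269--292.

\bibitem[Na]{Na} M. A. Naimark, \textit{Investigation of the spectrum and the expansion in eigenfunctions of a nonselfadjoint operator of the second order on a semi-axis}. Trudy Moskov. Mat. Obshch. \textbf{3} (1954), 181--270.

\bibitem[Pa]{Pa} B. S. Pavlov, \textit{On a non-selfadjoint Schr\"odinger operator. I, II}. Probl. Mat. Fiz. \textbf{1} (1966), 102--132; \textbf{2} (1967), 133--157.

\bibitem[Ro]{Ro} R. Roussarie, \textit{On the number of limit cycles which appear by perturbation of separatrix loop of planar vector fields}. Bol. Soc. Brasil. Mat. \textbf{17} (1986), 67--101.

\bibitem[Si]{Si} B. Simon, \textit{Trace ideals and their applications}. Second edition, Amer. Math. Soc., 2005.

\bibitem[SZ]{SZ} J. Sj\"ostrand, M. Zworski, \textit{Complex scaling and the distribution of scattering poles}. J. Amer. Math. Soc. \textbf{4} (1991), 729--769.

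\bibitem[St]{St} S. A. Stepin, \textit{An upper bound for the number of eigenvalues of non-selfadjoint Schr\"odinger operator}. arXiv:1310.6151.

\bibitem[Ti]{Ti} R. Tijdeman, \textit{On the number of zeros of general exponential polynomials}. Indag. Math. \textbf{33} (1971), 1--7.

\bibitem[Vo1]{Vo1} G. Vodev, \textit{Sharp bounds on the number of scattering poles in even-dimensional spaces}. Duke Math. J. \textbf{74} (1994), 1--17.

\bibitem[Vo2]{Vo2} G. Vodev, \textit{Sharp bounds on the number of scattering poles in the two dimensional case}. Math. Nachr. \textbf{170} (1994), 287--297.

\bibitem[Wa]{Wa} X. P. Wang, \textit{Number of eigenvalues for a class of non-selfadjoint Schr\"odinger operators}. arXiv:0902.0921.

\bibitem[Zw]{Zw} M. Zworski, \textit{Sharp polynomial bounds on the number of scattering poles}. Duke Math. J. \textbf{59} (1989), 311--323.

\end{thebibliography}

\end{document}
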